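\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\KL}{\mathbb{D}}
\newcommand{\Qna}{\overrightarrow{Q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Nonanticipative Rate Distortion Function: Short Proofs of Existence and of the Form of the Optimal Kernel}
\author{Claude}
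\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Charalambous, Stavrou and Ahmed that the nonanticipative Rate Distortion Function (RDF) on Polish alphabets is attained. Nonanticipation, fidelity and an upper bound on mutual information are each written as a family of linear constraints on the reconstruction kernel, so that one application of weak$^*$-compactness yields a minimizer. The convergence hypotheses of the original theorem are not needed, and the distortion may be lower semicontinuous. The closed form of the stationary optimal kernel then follows from a single relative entropy identity at the last time step, without differentiation. Two examples mark the limits of the results.
\end{abstract}

\section{Introduction}

In Shannon's rate distortion theory each reconstructed symbol may depend on the whole source block. A filter has only the past and the present at its disposal. Imposing this restriction on the reconstruction leads to the nonanticipative RDF, which goes back to Gorbunov and Pinsker \cite{gp}.

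Charalambous, Stavrou and Ahmed \cite{csa} studied this function on Polish alphabets, using the finitely additive kernels that Rezaei, Ahmed and Charalambous \cite{rac} had used for the classical RDF. They proved that an optimal kernel exists \cite[Theorem III.5]{csa} and gave its form in the stationary case \cite[Theorem IV.4]{csa}. Their existence proof passes to the limit in each one-step kernel and reassembles the limits by induction on time, under three convergence hypotheses. Their closed form comes from a G\^ateaux derivative and two families of Lagrange multipliers.

A later existence proof uses weak convergence, and assumes compactness of an alphabet together with continuity conditions \cite{cs}. The nonstationary optimal kernel is given by a backward recursion in \cite{sck,sccl}. For the classical RDF, existence is due to Csisz\'ar \cite{csiszar74} on compact reconstruction alphabets. Zou, Fan, Gao and Wang \cite{zou} treat lower semicontinuous distortions on locally compact alphabets, and list the nonanticipative analogue as an open problem.

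This paper contains three results.
\begin{enumerate}
\item[(1)] Existence of an optimal kernel, with none of the convergence hypotheses of \cite{csa} (Theorem~\ref{thm:exist}). Proposition~\ref{prop:conv} checks that this contains the theorem of \cite{csa}.
\item[(2)] Countable additivity of the optimal kernel when the distortion has compact sublevel sets (Corollary~\ref{cor:ca}).
\item[(3)] The closed form of the optimal kernel and of the RDF, under the stationarity assumption of \cite{csa} (Theorem~\ref{thm:form}).
\end{enumerate}

The simplification in (1) comes from never splitting the kernel into one-step factors. The feasible kernels with information at most $r$ form an intersection of closed half-spaces with a compact set. The simplification in (3) comes from changing only the last factor. This cannot disturb nonanticipation, and stationarity carries the resulting formula to all earlier times.

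The ingredients are known. That causality is a linear constraint is the basis of existence theorems in causal optimal transport, where both marginals are fixed and the cost is linear. See Lassalle \cite{lassalle}, Backhoff, Beiglb\"ock, Lin and Zalashko \cite[Sec.~2]{bblz}, whose test functions we use, and Jiang and Lim \cite[Proposition 3.2]{jl}. Our formula for mutual information is a form of the Donsker--Varadhan formula \cite[Lemma 1.4.3]{de}, which Kostina and Tuncel \cite{kt} used to shorten Csisz\'ar's analysis of the classical RDF. The comparison in (3) is one step of Blahut's iteration \cite{blahut}, evaluated by a Pythagorean identity of Csisz\'ar's type \cite{csiszar75}. The compactification in (2) follows a remark in \cite{zou}.

Section~\ref{sec:form} sets up the problem, Section~\ref{sec:exist} proves existence, and Section~\ref{sec:closed} derives the closed form. Section~\ref{sec:ex} gives two examples showing that the statements of \cite{csa} fail under weaker readings of their hypotheses.

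\section{Formulation on Abstract Spaces}\label{sec:form}

\subsection{Kernels and Test Functions}

Let $\cX_i,\cY_i$, $0\le i\le n$, be Polish spaces, and put $\cX_{0,i}=\cX_0\times\dots\times\cX_i$ and $\cY_{0,i}=\cY_0\times\dots\times\cY_i$. We abbreviate $\cX=\cX_{0,n}$, $\cY=\cY_{0,n}$, $x=x^n$ and $y=y^n$. The source law is a Borel probability measure $\mu$ on $\cX$, and measurability in $x$ refers to its completion.

Let $BC(\cY)$ be the space of bounded continuous functions on $\cY$. Its positive functionals of norm one form the set $\Pi_{rba}(\cY)$ of regular finitely additive probability measures. As in \cite{csa}, the set of reconstruction kernels is
\[
Q_{ad}=L^w_\infty(\mu,\Pi_{rba}(\cY)).
\]
Thus $q(\cdot;x)\in\Pi_{rba}(\cY)$, and $q(g;x)=\int g(y)\,q(dy;x)$ is measurable in $x$ for each $g\in BC(\cY)$. A kernel is identified with the functional
\[
\ell_\varphi(q)=\int_{\cX}q(\varphi(x,\cdot);x)\,\mu(dx),\qquad \varphi\in L_1(\mu,BC(\cY)),
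\]
and kernels with the same functional are called versions of each other. The products $\varphi=f(x)g(y)$ determine this functional. The output law of $q$ is $\nu_q(g)=\ell_g(q)$.

Let $\cC$ be the set of bounded strongly measurable maps $\cX\to BC(\cY)$, viewed as functions on $\cX\times\cY$. It is a uniformly closed algebra containing the constants, and it is dense in $L_1(\mu,BC(\cY))$. For $\varphi\in\cC$ put
\[
\overline\varphi(y)=\int_{\cX}\varphi(x,y)\,\mu(dx),\qquad\text{so that }\overline\varphi\in BC(\cY).
\]
We use three standard facts, none of which involves nonanticipation.

\emph{(F1) Duality} \cite[Ch.~VII]{tulcea}. Every bounded functional on $L_1(\mu,BC(\cY))$ is represented as above by a weak$^*$-measurable $q$ with $\sup_x\|q(\cdot;x)\|$ equal to its norm. Hence $Q_{ad}$ is the set of functionals of norm at most one that take the value $1$ at $\varphi=1$. By Alaoglu's theorem it is compact in the weak$^*$ topology, in which each $q\mapsto\ell_\varphi(q)$ is continuous.

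\emph{(F2) Representation} \cite[Sec.~IV.6]{ds}. The algebra $\cC$ is isomorphic to $C(\Omega)$ for a compact space $\Omega$. Each positive functional of norm one on $\cC$ is the expectation under a unique probability measure on the $\sigma$-field of $\Omega$ generated by $\cC$. In particular, the joint law $\mu\otimes q:\varphi\mapsto\ell_\varphi(q)$ and the product law $\mu\times\nu:\varphi\mapsto\nu(\overline\varphi)$ are countably additive on $\Omega$. When $q$ and $\nu$ are countably additive, one may take $\Omega=\cX\times\cY$ instead.

\emph{(F3) Variational formula} \cite[Lemma 1.4.3]{de}. The relative entropy of two probability measures on $\Omega$ satisfies
\begin{equation}\label{eq:dv}
\KL(P\|\pi)=\sup_{\varphi\in\cC}\big\{\E_P\varphi+1-\E_\pi e^{\varphi}\big\}.
\end{equation}
Maximizing over a constant added to $\varphi$ gives the usual expression $\E_P\varphi-\log\E_\pi e^\varphi$. The usual statement allows all bounded measurable $\varphi$. The algebra $\cC$ suffices, since each such function is a $(P+\pi)$-a.e.\ limit of a bounded sequence in $\cC$.

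The mutual information is
\[
\I(q)=\KL(\mu\otimes q\,\|\,\mu\times\nu_q).
\]
By \eqref{eq:dv}, both choices of $\Omega$ give the same value when $q$ is countably additive.

\subsection{Nonanticipative RDF}

Let $d:\cX\times\cY\to[0,\infty]$ be Borel and lower semicontinuous in $y$ for $\mu$-a.e.\ $x$. We redefine $d$ as zero on a Borel null set containing the exceptional $x$. The average distortion is defined by monotone approximation:
\begin{equation}\label{eq:dist}
\ell_d(q)=\sup_k\ell_{d_k}(q),\qquad d_k\in\cC,\quad 0\le d_k\uparrow d .
\end{equation}
We take $d_k=d\wedge k$ whenever these functions belong to $\cC$. They are the test functions used in the proof of \cite[Theorem III.4]{csa}, and \eqref{eq:dist} is then the distortion used there. Otherwise we take the Lipschitz approximants \eqref{eq:lip} of the Appendix. For countably additive $q$, either choice gives the ordinary expectation of $d$.

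\begin{remark}
Some convention is unavoidable when $d\wedge k\notin\cC$. Let $x$ be a sequence of fair bits, let $d(x,y)$ be its $y$th bit, and let $q$ be a fixed free ultrafilter on $\mathbb N$. Then $x\mapsto q(d(x,\cdot))$ is the indicator of the ultrafilter, which is not measurable. The proof of Theorem~\ref{thm:exist} is valid for every choice of the sequence $d_k$.
\end{remark}

\begin{definition}\label{def:na}
A kernel $q\in Q_{ad}$ is \emph{nonanticipative}, written $q\in\Qna_{ad}$, if for each $i<n$ its marginal on $\cY_{0,i}$ has a version $q_{0,i}(\cdot;x^i)$ that depends on $x^i$ only. The \emph{nonanticipative RDF} is
\begin{equation}\label{eq:rdf}
R^{na}_{0,n}(D)=\inf_{q\in\Qna_{0,n}(D)}\I(q),\qquad
\Qna_{0,n}(D)=\{q\in\Qna_{ad}:\ell_d(q)\le D\}.
\end{equation}
We write $R(D)$ for $R^{na}_{0,n}(D)$.
\end{definition}

This is the Markov condition $Y^i\leftrightarrow X^i\leftrightarrow X_{i+1}^n$ of \cite{gp}. In \cite{csa} nonanticipation is expressed by the convolution form
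\begin{equation}\label{eq:conv}
q(dy^n;x^n)=\otimes_{i=0}^n q_i(dy_i;y^{i-1},x^i).
\end{equation}
A convolution is nonanticipative, since its marginal on $\cY_{0,i}$ involves only $q_0,\dots,q_i$. Conversely, a countably additive nonanticipative kernel is a convolution. Indeed, the law of $Y^i$ given $X^n$ depends only on $X^i$, so the law of $Y_i$ given $(Y^{i-1},X^n)$ depends only on $(Y^{i-1},X^i)$. Proposition~\ref{prop:conv} gives the converse for finitely additive kernels under the hypotheses of \cite{csa}.

\section{Existence of an Optimal Kernel}\label{sec:exist}

\subsection{Linear Constraints and Existence}

The next two lemmas express nonanticipation and mutual information through fixed test functions.

\begin{lemma}\label{lem:na}
A kernel $q\in Q_{ad}$ is nonanticipative if and only if $\ell_{fg}(q)=0$ whenever $i<n$, $g\in BC(\cY_{0,i})$, and $f$ is a bounded measurable function on $\cX$ with $\E_\mu[f\,|\,X^i]=0$.
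\end{lemma}
\begin{proof}
If $q$ is nonanticipative, then $\ell_{fg}(q)=\E_\mu[f\,q_{0,i}(g;X^i)]=0$. Conversely, by (F1) the restriction of $q$ to test functions of $(x^i,y^i)$ is represented by a kernel $q_{0,i}(\cdot;x^i)$. For any bounded $f$, put $f_i=\E_\mu[f\,|\,X^i]$. The hypothesis applied to $f-f_i$ gives
\[
\ell_{fg}(q)=\ell_{f_ig}(q)=\E_\mu[f_i\,q_{0,i}(g;X^i)]=\E_\mu[f\,q_{0,i}(g;X^i)].
\]
So $q_{0,i}$ is a version of the marginal of $q$.
\end{proof}

\begin{lemma}\label{lem:mi}
For $\varphi\in\cC$ let $\varphi^\circ=\varphi+1-\overline{e^\varphi}\in\cC$. Then, for all $q\in Q_{ad}$ and $\nu\in\Pi_{rba}(\cY)$,
\[
\I(q)=\sup_{\varphi\in\cC}\ell_{\varphi^\circ}(q)\le\KL(\mu\otimes q\,\|\,\mu\times\nu).
\]
\end{lemma}
\begin{proof}
The equality is \eqref{eq:dv}, because $\E_{\mu\times\nu_q}e^\varphi=\nu_q(\overline{e^\varphi})=\ell_{\overline{e^\varphi}}(q)$. For the inequality put $\psi=\varphi-\log\overline{e^\varphi}$. Then $\varphi^\circ\le\psi$ and $\overline{e^\psi}=1$, so \eqref{eq:dv} gives $\ell_{\varphi^\circ}(q)\le\ell_\psi(q)\le\KL(\mu\otimes q\|\mu\times\nu)$.
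\end{proof}

\begin{theorem}[Existence]\label{thm:exist}
Let the alphabets be Polish, let $\mu$ be any source law, and let $d:\cX\times\cY\to[0,\infty]$ be Borel and lower semicontinuous in $y$ for $\mu$-a.e.\ $x$. If $D\in[0,\infty)$ and $\Qna_{0,n}(D)$ is nonempty, then the infimum in \eqref{eq:rdf} is attained.
\end{theorem}
\begin{proof}
If $R(D)=\infty$, every feasible kernel is optimal. Otherwise, for $r>R(D)$, let $K_r$ be the set of $q\in Q_{ad}$ satisfying
\[
\ell_{fg}(q)=0,\qquad \ell_{d_k}(q)\le D,\qquad \ell_{\varphi^\circ}(q)\le r
\]
for all pairs $(f,g)$ of Lemma~\ref{lem:na}, all $k$, and all $\varphi\in\cC$. Each condition involves one fixed test function and so defines a weak$^*$-closed set. Hence $K_r$ is compact by (F1). By the two lemmas, $K_r=\{q\in\Qna_{0,n}(D):\I(q)\le r\}$. These compact sets are nonempty and nested, so they have a common point, and that point is a minimizer.
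\end{proof}

\subsection{The Convolution Form}

For distortions such as the square error on Euclidean spaces, the minimizer is an ordinary stochastic kernel.

\begin{corollary}\label{cor:ca}
Suppose that for $\mu$-a.e.\ $x$ the sets $\{y:d(x,y)\le c\}$, $c<\infty$, are compact. Then every $q\in Q_{ad}$ with $\ell_d(q)<\infty$ is countably additive. Consequently, the minimizer of Theorem~\ref{thm:exist} is a convolution \eqref{eq:conv} of countably additive kernels.
\end{corollary}
\begin{proof}
See Appendix.
\end{proof}

It remains to compare Theorem~\ref{thm:exist} with \cite[Theorem III.5]{csa}, where the minimum is taken over convolutions. That theorem assumes three conditions on a net of one-step kernels $q_i^\alpha$ \cite[Lemma III.2]{csa}. Condition (a) is weak$^*$-convergence to kernels $q_i^0$, and (b) is continuity in $y^{i-1}$ of integrals against the kernels. Condition (c) includes the requirement that, for $h\in BC(\cY_i)$ and all $x^{i-1}$,
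\[
\int_{\cX_i}\sup_{y^{i-1}}\big|q_i^\alpha(h;y^{i-1},x^i)-q_i^0(h;y^{i-1},x^i)\big|\,\mu(dx_i|x^{i-1})\longrightarrow0 .
\]
The conditions serve in \cite{csa} to make the set of convolutions compact, so they are required along a subnet of every net. Example~\ref{ex:one} shows that requiring them of a single minimizing net would not suffice.

\begin{proposition}\label{prop:conv}
If every net of convolutions has a subnet satisfying (c), then every nonanticipative kernel is a convolution. Thus Theorem~\ref{thm:exist} contains \cite[Theorem III.5]{csa}.
\end{proposition}
\begin{proof}
Let $m$ be the last index for which $\cY_m$ has two distinct points $a,b$; if there is none, there is nothing to prove. Suppose that $\cY_{0,m-1}$ contains distinct points $z_1,z_2,\dots$. Give $Y^{m-1}$ the law $\sum_j2^{-j}\delta_{z_j}$, independently of the source. Let $q_m^k$ equal $\delta_a$ when $y^{m-1}=z_k$, and $\delta_b$ otherwise. If $h(a)=1$ and $h(b)=0$, the functions $q_m^k(h;\cdot)$ are at uniform distance one from each other, so no subnet satisfies (c).

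Hence $\cY_{0,m-1}$ is finite, and elementary conditioning applies. For nonanticipative $q$, with $q_{0,n}=q$, and for $i\le m$, put
\[
q_i(h;y^{i-1},x^i)=\frac{q_{0,i}(\one_{\{y^{i-1}\}}h;x^i)}{q_{0,i}(\one_{\{y^{i-1}\}};x^i)},
\]
and choose a fixed point mass where the denominator vanishes. The denominator equals $q_{0,i-1}(\{y^{i-1}\};x^{i-1})$ a.s., so the product telescopes to \eqref{eq:conv}. The factors after time $m$ are trivial.
\end{proof}

\section{Form of the Optimal Kernel}\label{sec:closed}

In this section $d=\sum_{i=0}^n\rho_i$, where $\rho_i=\rho_i(x^i,y^i)\ge0$ is Borel and lower semicontinuous in $y^i$. This includes the shifted distortions $\rho(T^ix^n,T^iy^n)$ of \cite{csa}. We approximate each $\rho_i$ as in \eqref{eq:dist} and take the sum of the approximants as $d_k$. This leaves $\ell_d$ unchanged on countably additive kernels, and on all kernels if the approximants are truncations. On $\Omega$, $\rho_i$ denotes the increasing limit of its approximants, so that $\ell_d(q)=\sum_i\E_{\mu\otimes q}\rho_i$.

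Assume $R(D)<\infty$. As in \cite[Theorem IV.4]{csa}, let $s\le0$ be an optimal Lagrange multiplier, that is,
\begin{equation}\label{eq:mult}
R(D)\le\I(q)-s\big(\ell_d(q)-D\big)\qquad\text{for all }q\in\Qna_{ad},
\end{equation}
with $0\cdot\infty=0$.\footnote{A multiplier exists if $R(D')<\infty$ for some $D'<D$ and some constant reconstruction has finite average distortion. If $R(D)=0$, take $s=0$. Otherwise, $R$ is convex by Lemmas~\ref{lem:na} and~\ref{lem:mi}, and vanishes for large arguments. It therefore has a negative subgradient $s$ at $D$, and \eqref{eq:mult} follows from $\I(q)\ge R(\ell_d(q))$.}

Let $q^*$ be a minimizer with output law $\nu^*$, and put
\[
P=\mu\otimes q^*,\qquad \pi=\mu\times\nu^*,\qquad L=dP/d\pi .
\]
For $-1\le i\le n$, let $\cH_i$ be the $\sigma$-field generated by the functions in $\cC$ that depend only on $(x^n,y^i)$. Put $L_i=\E_\pi[L\,|\,\cH_i]$, so that $L_{-1}=1$ and $L_n=L$.

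Conditioning an $\cH_i$-measurable function on $\cH_{i-1}$ integrates out $y_i$. Under $P$ the integral is against $q_i^*(dy_i;y^{i-1},x^i)$, and under $\pi$ it is against the conditional output law $\nu_i^*(dy_i;y^{i-1})$. When $q^*$ is only finitely additive, these conditional expectations are the meaning of $q_i^*$ and $\nu_i^*$. Define
\[
\lambda_i=\frac{L_i}{L_{i-1}}=\frac{dq_i^*}{d\nu_i^*},\qquad
Z_i=\E_\pi[e^{s\rho_i}\,|\,\cH_{i-1}]=\int_{\cY_i}e^{s\rho_i}\,\nu_i^*(dy_i;y^{i-1}).
\]

The closed form in \cite{csa} is derived for stationary processes whose optimal kernels $q_i^*$ and $\nu_i^*$ are the same at all times; see Assumption IV.1 and the footnote to Theorem IV.4 there, and the discussion in \cite{sccl}. The triple $(\lambda_i,\rho_i,Z_i)$ is then a fixed function of the shifted process. We need only the following consequence.

\begin{assumption}\label{as:stat}
The law of $(\lambda_i,\rho_i,Z_i)$ under $P$ does not depend on $i$.
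\end{assumption}

\begin{theorem}[Closed form]\label{thm:form}
The kernel $q^*$ minimizes the right side of \eqref{eq:mult}. If $R(D)>0$, then $s<0$ and $\ell_d(q^*)=D$. The formula
\begin{equation}\label{eq:gibbs}
q_i^*(dy_i;y^{i-1},x^i)=\frac{e^{s\rho_i(x^i,y^i)}\,\nu_i^*(dy_i;y^{i-1})}{\int_{\cY_i}e^{s\rho_i(x^i,y^i)}\,\nu_i^*(dy_i;y^{i-1})}\qquad P\text{-a.s.}
\end{equation}
always holds for $i=n$. Under Assumption~\ref{as:stat} it holds for every $i$, and
\begin{equation}\label{eq:value}
R^{na}_{0,n}(D)=sD-\sum_{i=0}^n\E_P\log\int_{\cY_i}e^{s\rho_i(x^i,y^i)}\,\nu_i^*(dy_i;y^{i-1}).
\end{equation}
\end{theorem}
\begin{proof}
If $s=0$, a constant reconstruction in \eqref{eq:mult} gives $R(D)=0$. Then $P=\pi$ and all claims hold. Let $s<0$. Taking $q=q^*$ in \eqref{eq:mult} gives $\ell_d(q^*)\ge D$. Hence $\ell_d(q^*)=D$, and \eqref{eq:mult} is an equality at $q^*$.

Put $G_i=e^{s\rho_i}/Z_i$, with $G_i=0$ where $Z_i=0$. Formula \eqref{eq:gibbs} says that $L_i=L_{i-1}G_i$ holds $\pi$-a.s.

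\emph{The last step.} We have $\rho_n<\infty$ $P$-a.s., whereas $\rho_n=\infty$ $\pi$-a.s.\ on $\{Z_n=0\}$. So $Z_n>0$ and $G_n>0$ $P$-a.s. Therefore
\[
dP'=L_{n-1}G_n\,d\pi
\]
defines a probability measure that agrees with $P$ on $\cH_{n-1}$, and $P\ll P'$. Its source marginal is $\mu$, so $P'=\mu\otimes q'$ for some $q'\in Q_{ad}$ by (F1). The test functions of Lemma~\ref{lem:na} are $\cH_{n-1}$-measurable, so $q'$ is nonanticipative.

Let $U=\log(L_{n-1}/Z_n)$. Then
\[
\log\frac{dP'}{d\pi}-s\rho_n=U\quad P'\text{-a.s.},\qquad
\log L-s\rho_n=\log\frac{dP}{dP'}+U\quad P\text{-a.s.}
\]
Every term has an integrable negative part under the indicated measure, because $t\log t\ge-1/e$, $-s\rho_n\ge0$ and $U\ge\log L_{n-1}$. So we may take expectations. The functions $U$ and $\rho_0,\dots,\rho_{n-1}$ are $\cH_{n-1}$-measurable, and have the same expectations under $P$ and $P'$. This gives the identity
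\[
\KL(P\|\pi)-s\,\ell_d(q^*)=\KL(P\|P')+\KL(P'\|\pi)-s\,\ell_d(q').
\]
The left side is $R(D)-sD$. By Lemma~\ref{lem:mi} and \eqref{eq:mult}, the last two terms on the right sum to at least $\I(q')-s\,\ell_d(q')\ge R(D)-sD$. Hence $\KL(P\|P')=0$ and $P=P'$, which is \eqref{eq:gibbs} for $i=n$.

\emph{Stationarity.} We have shown that $\lambda_n=G_n$ $P$-a.s. Assumption~\ref{as:stat} gives $\lambda_i=G_i$ $P$-a.s.\ for every $i$. Thus $L_i=L_{i-1}G_i$ holds $\pi$-a.s.\ on $\{L_i>0\}$. Since $\E_\pi[L_{i-1}G_i]\le1=\E_\pi L_i$, it holds $\pi$-a.s.\ on all of $\Omega$. This proves \eqref{eq:gibbs}. Finally,
\[
R(D)=\E_P\log L=\sum_{i=0}^n\E_P\log G_i=sD-\sum_{i=0}^n\E_P\log Z_i ,
\]
which is \eqref{eq:value}.
\end{proof}

\section{Examples}\label{sec:ex}

In both examples $n=1$, $X_0$ is a fair bit, and $H_b$ is the binary entropy. We use Fano's inequality: a binary estimate of $X_0$ with error probability $p$ carries information at least $\log2-H_b(p)$.

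\begin{example}[Conditions (a)--(c) along one net do not give an optimal convolution]\label{ex:one}
Let $\cX_1$ be a point, $\cY_0=\{0,1\}\times[0,1]$ and $\cY_1=\{1,2,\dots\}$. For $y_0=(b,t)$ and $y_1=k$, put
\[
d=\one\{b\ne x_0\}+1/k+|kt-1|,
\]
and fix $0<D<1/2$. For $k>1/D$, let $b$ be the output of a binary symmetric channel with crossover probability $D-1/k$, and let $t=1/k$ and $y_1=k$. These convolutions have distortion $D$, and their information tends to $\log2-H_b(D)$. Their second factors ignore the past, and their first factors converge weakly. So (a)--(c) hold along any free ultrafilter.

Now take any feasible convolution with $\Pi_{rba}$-valued factors. Its first factor is countably additive, because $\cY_0$ is compact. The Borel function $u(t)=\inf_k(1/k+|kt-1|)$ is positive at every $t\in[0,1]$. Hence
\[
\Pr\{b\ne X_0\}\le D-\E u(t)<D .
\]
Restricting the supremum in Lemma~\ref{lem:mi} to functions of $(x_0,b)$ and applying Fano's inequality gives $\I(q)>\log2-H_b(D)$. So no convolution attains the infimum over convolutions, although Theorem~\ref{thm:exist} provides a minimizer in $\Qna_{ad}$.
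\end{example}

\begin{example}[A stationary joint process does not give the closed form]
Let $X_1=X_0$ and $\rho_i=\one\{x_i\ne y_i\}$ on binary alphabets, and let $D=2p$ with $0<p<1/2$. One of $Y_0,Y_1$ has error probability at most $p$, so $\I(q)\ge\log2-H_b(p)$. Equality holds when $Y_0=Y_1$ is the output of a binary symmetric channel with crossover probability $p$. Thus $R(D)=\log2-H_b(D/2)$, and the multiplier $s=R'(D)$ satisfies $e^{2s}=p/(1-p)$.

This optimal joint process is stationary. However, $\nu_0^*$ is uniform, so \eqref{eq:gibbs} at $i=0$ would give $e^s=p/(1-p)$, which is false. The assumption that the kernels are the same at all times therefore cannot be dropped. Without it, the exponent contains the cost-to-go term of \cite{sck,sccl}.
\end{example}

\section{Conclusion}

Existence for the nonanticipative RDF follows from weak$^*$-compactness once nonanticipation and mutual information are expressed by linear functionals of the whole kernel. The minimizer has the convolution form under the hypotheses of \cite{csa}, and also for distortions with compact sublevel sets. Its stationary form follows from one comparison at the last time step. The realization procedure and the Gaussian example of \cite{csa} have not been revisited here.

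\appendix

\subsection{Approximation of the Distortion}

Embed $\cY$ in the Hilbert cube, with metric $\gamma$, and let $\widehat\cY$ be its compact closure. Since $\cY$ is Polish, it is a Borel subset of $\widehat\cY$. For $y\in\widehat\cY$ put
\begin{equation}\label{eq:lip}
d_k(x,y)=k\wedge\inf_{z\in\cY}\big\{d(x,z)+k\gamma(y,z)\big\}.
\tag{A.1}
\end{equation}
Each $d_k(x,\cdot)$ is $k$-Lipschitz, and so lies in the separable space $C(\widehat\cY)$. For fixed $y$ and $c\le k$, the set $\{x:d_k(x,y)<c\}$ is the projection of a Borel set, and is therefore $\mu$-measurable. The distance from $d_k(x,\cdot)$ to a fixed element of $C(\widehat\cY)$ is a supremum over countably many $y$, so it is measurable too. Hence the restriction of $d_k$ to $\cX\times\cY$ belongs to $\cC$. On this set $d_k\le d\wedge k$, and lower semicontinuity gives $d_k\uparrow d$.

\subsection{Proof of Corollary~\ref{cor:ca}}

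Let $d_k$ be given by \eqref{eq:lip}. Since $d_k\le d\wedge k$, either choice in \eqref{eq:dist} gives $\sup_k\ell_{d_k}(q)<\infty$. By the Riesz theorem, the restriction of $q(\cdot;x)$ to $C(\widehat\cY)$ is a countably additive kernel $\widehat q$ on $\widehat\cY$.

Let $y\in\widehat\cY\setminus\cY$. The compact set $S=\{z:d(x,z)\le c\}$ is at positive distance from $y$, and
\[
d_k(x,y)\ge\min\{k,\,c,\,k\gamma(y,S)\}.
\]
As $c$ is arbitrary, $d_k(x,y)\to\infty$. Monotone convergence now gives $\widehat q(\cY;x)=1$ for a.e.\ $x$.

Every $g\in BC(\cY)$ is the increasing limit on $\cY$ of $\gamma$-Lipschitz functions $g_k$, by the same construction. Hence, for such $x$,
\[
q(g;x)\ge\sup_k\widehat q(g_k;x)=\widehat q(g;x).
\]
Applying this to $-g$ gives equality. So $q=\widehat q$ is countably additive, and the convolution form follows from the discussion after \eqref{eq:conv}.\hfill$\square$

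\end{document}
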